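\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Band}{Band}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\size}{size}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The classification of injective crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the injective crossed product functors of an arbitrary locally compact group $G$. They correspond to the invariant $C^*$-norms on band operators over $G$, and the maximal injective crossed product of Buss, Echterhoff and Willett corresponds to the largest such norm. We deduce a dichotomy: an exact group has a single injective crossed product functor, whereas a non-exact group has at least $2^{2^{\aleph_0}}$ of them, and precisely this many if it is $\sigma$-compact. We also show that for every $G$ the only injective KLQ-functor is the reduced crossed product.
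\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group. A crossed product functor $\rtimes_\mu$ for $G$ completes the convolution algebra $C_c(G,A)$ of each $G$-$C^*$-algebra $A$ in a $C^*$-norm $\|\cdot\|_\mu$ lying between the reduced and the maximal norm, in such a way that equivariant $*$-homomorphisms extend to the completions. These functors are ordered by comparing their norms. They came to prominence through the reformulation of the Baum--Connes conjecture in \cite{BGW}, and their general theory is developed in \cite{BEW1}.

A functor is \emph{injective} if it preserves injectivity of morphisms. The smallest such functor is the reduced crossed product $\rtimes_r$. Buss, Echterhoff and Willett \cite{BEW} proved that there is also a largest one, $\rtimes_\inj$, which they constructed from maximal crossed products of $G$-injective algebras. They showed that $\rtimes_\inj=\rtimes_r$ for exact groups, and that this fails for certain groups of Osajda. More is known for discrete groups. Kranz and Siebenand \cite{KS} described $\rtimes_\inj$ by means of a tensor product of Kirchberg. Recently Fu, Li and Zhang \cite[Corollary H]{FLZ} showed that $\rtimes_\inj\neq\rtimes_r$ for every non-exact discrete group. This rests on their theorem, also proved by Deng and Tian \cite{DT}, that equality of the maximal and reduced uniform Roe algebras characterises property A. All these results concern the two ends of the ordered set of injective functors. The purpose of this paper is to describe the whole of it, with no restriction on $G$.

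We begin in Section \ref{sec prelim} with the $*$-algebras of band operators on the spaces $L^2(G,H)$. In Section \ref{sec class} we prove that the injective functors are in order preserving bijection with the $C^*$-norms on these algebras that satisfy two invariance conditions (Theorem \ref{thm class}). The existence of $\rtimes_\inj$ is the special case of the largest norm. We also obtain a formula for $\|\cdot\|_\inj$ that involves only the regular representation (Corollary \ref{cor inj}).

Sections \ref{sec girth} and \ref{sec count} are devoted to the size of this ordered set. Writing $\mathfrak c=2^{\aleph_0}$, we show that a $\sigma$-compact group has
$$
\text{one injective functor if it is exact, and exactly $2^{\mathfrak c}$ otherwise.}
$$
More precisely, for every non-exact $G$ the power set of $\R$ embeds in the ordered set of injective functors, and for $\sigma$-compact $G$ there is an embedding in the other direction too (Theorem \ref{thm count}). The functors we construct already differ on $C_{ub}(G)$. In particular, Question (3) of \cite[Section 7]{BEW} has a positive answer for all locally compact groups. As in \cite{FLZ,DT}, the geometric input is a sequence of signed graphs of large girth. The new step is to build from them injective functors that each detect only a prescribed set of scales.

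In Section \ref{sec KLQ} we turn to the group algebra $C^*_\inj(G)=\C\rtimes_\inj G$. We prove that every representation $u$ of this algebra satisfies
$$
\|u^{\otimes k}(f)\|\leq\|f\|_r+\tfrac1k\|f\|_1\qquad(f=f^*\in C_c(G),\ k\geq1).
$$
It follows that $\rtimes_r$ is the only injective functor among those of Kaliszewski, Landstad and Quigg (Theorem \ref{thm KLQ}). This settles Question (5) of \cite[Section 7]{BEW}: $\rtimes_\inj$ is a KLQ-functor if and only if $G$ is exact. Section \ref{sec questions} lists some problems that we leave open.

\section{Preliminaries on band operators}\label{sec prelim}

In this section we fix notation and compute the largest $C^*$-norm on band operators. We write $dg$ for left Haar measure and $\Delta$ for the modular function. The spaces $L^2(G,H)$, for $H$ a Hilbert space, are formed with the \emph{right} Haar measure $d\nu(g)=\Delta(g)^{-1}dg$, so that $(R_g\xi)(s)=\xi(sg)$ defines a unitary. Operators $H\to H'$ act pointwise on these spaces. A Borel set $F\subseteq G$ gives a projection $\chi_F$, and $T$ is \emph{supported in} $F$ if $T=\chi_FT\chi_F$.

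\begin{definition}
Let $K\subseteq G$ be compact and symmetric. A bounded operator $T\colon L^2(G,H)\to L^2(G,H')$ has \emph{propagation in $K$} if $\chi_{F'}T\chi_F=0$ for all compact $F,F'$ with $F'\cap KF=\emptyset$. It is a \emph{band operator} if this holds for some $K$. The band operators on $L^2(G,H)$ form a unital $*$-algebra $\Band(H)$.
\end{definition}

Note that $R_gTR_g^*$ has the same propagation as $T$. If $(A,\alpha)$ is a $G$-$C^*$-algebra and $\pi\colon A\to\B(H)$ is a possibly degenerate representation, the associated regular representation is the $*$-homomorphism $\Lambda_\pi\colon C_c(G,A)\to\Band(H)$ for which $\Lambda_\pi(f)$ has kernel
$$
k(s,t)=\Delta(st^{-1})^{1/2}\,\pi\big(\alpha_{s^{-1}}(f(st^{-1}))\big).
$$
Let $B_H=C_{ub}(G,\B(H))$ be the algebra of bounded functions on which left translation acts norm continuously. Let $\ev_g$ denote evaluation at $g$, and put $\Lambda=\Lambda_{\ev_e}$. We recover $f\in C_c(G,B_H)$ from the kernel of $\Lambda(f)$ by $f(g)(s)=\Delta(g)^{-1/2}k(s,g^{-1}s)$. Hence $\Lambda$ is injective. Its image consists of the operators with a bounded kernel that vanishes for $st^{-1}$ outside a compact set and satisfies
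$$
\sup_{s,t}\|k(gs,ht)-k(s,t)\|\to0\qquad\text{as }g,h\to e.
$$
We call these operators \emph{smooth}. With $\tilde\pi(a)(s)=\pi(\alpha_{s^{-1}}(a))$ we have
\begin{equation}\label{eq Lambda}
\Lambda_\pi(f)=\Lambda(\tilde\pi\circ f)\qquad\text{and}\qquad\Lambda_{\ev_g}(f)=R_g\Lambda(f)R_g^*.
\end{equation}
If $T_1,T_2$ are smooth with kernels $k_1,k_2$ and $S$ is a band operator, then $T_1ST_2$ is smooth. Indeed, its kernel is $k_1(s,\cdot)Sk_2(\cdot,t)$, where the outer factors, viewed as operators $L^2(G,H)\to H$ and $H\to L^2(G,H)$, are bounded and uniformly continuous in $s$ and $t$.

Fix a compact symmetric neighbourhood $U$ of $e$. Call $Y\subseteq G$ \emph{separated} if the sets $Uy$, $y\in Y$, are pairwise disjoint, and fix a maximal separated set $X$. For compact $K$ we have $|X\cap Kg|\leq\nu(UK)/\nu(U)$ for all $g$. Since $G=U^2X$, there is a Borel partition $G=\bigsqcup_{x\in X}Z_x$ with $Z_x\subseteq U^2x$. We put $p_x=\chi_{Z_x}$. An operator commuting with all $p_x$ is \emph{block diagonal}; it has propagation in $U^4$.

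We also fix a unit vector $\psi\in L^2(G)$ that is continuous, non-negative and supported in $U$. Put $\psi_y(s)=\psi(sy^{-1})$ and $\theta_{xy}=\langle\,\cdot\,,\psi_y\rangle\psi_x$. Suppose that $Y$ is separated and that $(b_{xy})_{x,y\in Y}$ is a bounded family in $\B(H)$ vanishing for $xy^{-1}$ outside a compact set. Then $\sum\theta_{xy}\otimes b_{xy}$ is smooth, because at most one term of its kernel is non-zero at each point.

A \emph{sum of squares} is a finite sum of operators $S^*S$ with $S\in\Band(H)$. The next lemma is a form of the usual argument that maximal Roe algebras exist; compare \cite[Lemma 1.10]{SW}.

\begin{lemma}\label{lem sos}
\begin{enumerate}
\item Let $L$ be compact and let $(T_x)_{x\in X}$ be a bounded family of positive operators, with $T_x$ supported in $Lx$. Then $\sum_xT_x$ is a sum of squares.
\item For each $K$ there is $C_K$ such that $C_K\|T\|-T$ is a sum of squares for every self-adjoint $T$ with propagation in $K$.
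\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split $X$ into finitely many classes within which the sets $Lx$ are disjoint, and sum the $T_x^{1/2}$ over each class. For (2), assume $\|T\|=1$. The number of non-zero blocks $p_xTp_y$ in a row or column is bounded in terms of $K$. Hence $T=\sum_{i=1}^NT_i$, where $N$ depends only on $K$ and each $T_i$ is a band contraction with at most one non-zero block in each row and column. Now
$$
2N-2T=\sum_i\big((1-T_i)^*(1-T_i)+(1-T_i^*T_i)\big),
$$
and $1-T_i^*T_i$ has a block diagonal square root.
\end{proof}

It follows that every positive functional on $\Band(H)$ has a bounded GNS representation, and that there is a largest $C^*$-norm $\|\cdot\|_{\max}$ on $\Band(H)$. Moreover,
\begin{equation}\label{eq bound}
\|T\|_{\max}\leq C_K\|T\|\qquad\text{for self-adjoint $T$ with propagation in $K$.}
\end{equation}

\begin{definition}
A \emph{density} on $H$ is a self-adjoint trace class operator $\rho$ on $L^2(G,H)$ that is supported in a compact set. It is \emph{positive on} $F$ if $\chi_F\rho\chi_F\geq0$, and \emph{$K$-positive} if it is positive on $Kg$ for all $g\in G$.
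\end{definition}

\begin{lemma}\label{lem limit}
For each self-adjoint $T\in\Band(H)$ there are a compact set $K$ and $C>0$ such that $|\tr(\rho T)|\leq C\tr\rho$ for all $K$-positive densities $\rho$. Suppose that $(\rho_i)$ is a net of densities with bounded traces which is eventually $K$-positive for each $K$. Then $T\mapsto\lim_\omega\tr(\rho_iT)$ is a positive functional on $\Band(H)$ for every ultrafilter $\omega$ containing the tails of the net.
\end{lemma}

\begin{proof}
If $S$ has propagation in $L$, then $S^*S=\sum_xS^*p_xS$, and the term indexed by $x$ is positive and supported in $LU^2x$. So $\tr(\rho S^*S)\geq0$ whenever $\rho$ is $LU^2$-positive. Both claims follow from this and Lemma \ref{lem sos}(2).
\end{proof}

\begin{proposition}\label{prop local}
For self-adjoint $T\in\Band(H)$,
$$
\|T\|_{\max}=\inf_{K\text{ compact}}\ \sup\{|\tr(\rho T)|:\rho\text{ a $K$-positive density},\ \tr\rho=1\}.
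$$
\end{proposition}

\begin{proof}
Choosing an almost optimal $\rho$ for each $K$ and applying Lemma \ref{lem limit} gives a state on $\Band(H)$, and hence the inequality $\geq$.

Conversely, suppose that the supremum is at most $c$ for some $K$, which we may assume contains $U^2$. Every $K$-positive density has non-negative trace, and we may add a small positive density to it. So $\tr(\rho(c\pm T))\geq0$ for all $K$-positive densities $\rho$.

Put $L=KU^2$, and let $\mathcal C$ be the cone of all operators $\sum T_x$ as in Lemma \ref{lem sos}(1). We have $0\leq T_x\leq\sum_yT_y$, and only finitely many $Lx$ meet a given compact set. Thus the unit ball of $\mathcal C$ is weak$^*$ compact, and $\mathcal C$ is weak$^*$ closed by the Krein--\v Smulian theorem. If $c\pm T\notin\mathcal C$, there is therefore a self-adjoint trace class operator $\rho$ that is non-negative on $\mathcal C$ and has $\tr(\rho(c\pm T))<0$. It is positive on each $Lx$, hence on each $Kg$. For large compact $F$ the density $\chi_F\rho\chi_F$ then gives a contradiction. So $c\pm T$ are sums of squares, and $\|T\|_{\max}\leq c$.
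\end{proof}

\section{The injective crossed products}\label{sec class}

In this section we prove the classification theorem. The group $G$ is arbitrary.

\begin{definition}\label{def band norm}
An \emph{invariant band norm} $\beta$ assigns to each Hilbert space $H$ a $C^*$-norm $\|\cdot\|_\beta$ on $\Band(H)$, dominating the operator norm, such that
\begin{enumerate}
\item[(B1)] $\|vTv^*\|_\beta=\|T\|_\beta$ for every isometry $v\colon H\to H'$;
\item[(B2)] $\|\bigoplus_{i\in I}R_{g_i}TR_{g_i}^*\|_\beta=\|T\|_\beta$ for every non-empty family $(g_i)_{i\in I}$ in $G$.
\end{enumerate}
\end{definition}

By the $C^*$-identity it is enough to check these conditions for self-adjoint $T$. Working in $\Band(H\oplus H')$, we see from (B1) that
\begin{equation}\label{eq compress}
\|S^*TS\|_\beta\leq\|S^*S\|_\beta\|T\|_\beta
\end{equation}
for every band operator $S\colon L^2(G,H)\to L^2(G,H')$ and $T\in\Band(H')$. In particular, conjugation $T\mapsto VTV^*$ by a band isometry $V$ preserves the norm.

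The main point is that these norms respect weak limits. The proof adapts Arveson's proof of Voiculescu's theorem \cite{Arv}.

\begin{lemma}\label{lem weak}
Let $\beta$ be an invariant band norm. Let $(T_i)$ be a bounded net of self-adjoint operators in $\Band(H)$, all with propagation in $K$, that converges weakly to $T$. Then $\|T\|_\beta\leq\|\bigoplus_iT_i\|_\beta$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. A vector $\xi$ has only countably many non-zero components $p_x\xi$. Hence $L^2(G,H)$ is an orthogonal sum of separable subspaces invariant under $T$ and all $p_x$. On each summand, choose an increasing sequence of block diagonal finite rank projections tending strongly to the identity. Its convex hull contains an increasing approximate unit $(u_n)$ for the compact operators that is quasicentral for $T$. Passing to a subsequence, we can arrange that the operators $e_n=(u_n-u_{n-1})^{1/2}$, where $u_0=0$, satisfy $\sum_n\|[e_n,T]\|<\eps$; see \cite[Theorems 1 and 2]{Arv}. As $e_n$ has finite rank, there is an index $i(n)$ with $\|e_n(T-T_{i(n)})e_n\|<2^{-n}\eps$.

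Collecting these operators over all summands gives a block diagonal family $(e_j)_{j\in J}$ and indices $i(j)$ with
$$
\sum_je_j^2=1,\qquad\|T-T'\|\leq2\eps,\qquad\text{where }T'=\sum_je_jT_{i(j)}e_j.
$$
The map $V\xi=(e_j\xi)_j$ is a block diagonal isometry, and $T'=V^*(\bigoplus_jT_{i(j)})V$. The operator in the middle is a direct summand of a multiple of $\bigoplus_iT_i$. So $\|T'\|_\beta\leq\|\bigoplus_iT_i\|_\beta$ by (B2) and \eqref{eq compress}. Finally, $T-T'$ has propagation in $U^4KU^4$. By \eqref{eq bound}, $\|T-T'\|_\beta\leq C\eps$ with $C$ independent of $\eps$.
\end{proof}

\begin{lemma}\label{lem indep}
Let $\beta$ be an invariant band norm, and let $\pi,\pi'$ be representations of a $G$-$C^*$-algebra $A$ on $H,H'$, with $\pi$ faithful. Then $\|\Lambda_{\pi'}(f)\|_\beta\leq\|\Lambda_\pi(f)\|_\beta$ for all $f\in C_c(G,A)$.
\end{lemma}

\begin{proof}
We may assume $f=f^*$. A compression of $\pi'$ to a finite dimensional subspace extends to a ccp map on $\B(H)$, and this is a pointwise limit of normal ccp maps \cite[Section 1.6]{BO}. So there is a net of contractions $v_i\colon H'\to H\otimes\ell^2$ such that $v_i^*(\pi(a)\otimes1)v_i\to\pi'(a)$ weakly for each $a$. For each fixed matrix coefficient, the convergence is uniform on compact subsets of $A$. Hence $T_i=v_i^*(\Lambda_\pi(f)\otimes1)v_i$ converges weakly to $\Lambda_{\pi'}(f)$. The operator $\bigoplus T_i$ is the compression of a multiple of $\Lambda_\pi(f)$ by the block diagonal contraction $\bigoplus v_i$. Now apply Lemma \ref{lem weak}, (B2) and \eqref{eq compress}.
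\end{proof}

\begin{theorem}\label{thm class}
Let $G$ be a locally compact group. The formula
\begin{equation}\label{eq corr}
\|f\|_\mu=\|\Lambda_\pi(f)\|_\beta\qquad(f\in C_c(G,A),\ \pi\text{ any faithful representation of }A)
\end{equation}
defines an order isomorphism from the invariant band norms $\beta$ onto the injective crossed product functors $\rtimes_\mu$. For $f\in C_c(G,B_H)$ we have $\|f\|_\mu=\|\Lambda(f)\|_\beta$.
\end{theorem}

\begin{proof}
Let $\beta$ be given. By Lemma \ref{lem indep}, \eqref{eq corr} does not depend on $\pi$. It defines a $C^*$-norm that dominates the reduced norm. By \eqref{eq bound} it is bounded by a multiple of $\|f\|_1$ on functions with a given compact support. A $*$-representation of $C_c(G,A)$ that is continuous for the inductive limit topology is bounded by the maximal norm \cite[Corollary 2.46]{Wil}, so $\|f\|_\mu\leq\|f\|_{\max}$. For an equivariant $*$-homomorphism $\phi$ we have $\Lambda_\pi(\phi\circ f)=\Lambda_{\pi\circ\phi}(f)$. By Lemma \ref{lem indep}, $\phi$ therefore induces a contraction, and an isometry if it is injective. Thus $\rtimes_\mu$ is an injective functor. The last assertion of the theorem follows from \eqref{eq Lambda} and (B2), using the faithful representation $\bigoplus_g\ev_g$ of $B_H$.

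Put $\tilde H=L^2(G,H)$ and define a band isometry
$$
W\colon L^2(G,H)\to L^2(G,\tilde H),\qquad W\xi=\sum_x\psi_x\otimes p_x\xi.
$$
For any $T\in\Band(H)$ the operator
\begin{equation}\label{eq W}
WTW^*=\sum_{x,y\in X}\theta_{xy}\otimes p_xTp_y
\end{equation}
is smooth. Since $\|T\|_\beta=\|WTW^*\|_\beta$, the norm $\beta$ is determined by $\mu$, and our map both preserves and reflects the order.

It remains to show that every injective functor $\rtimes_\mu$ arises in this way. For smooth $T=\Lambda(f)$ write $\|T\|_\mu=\|f\|_\mu$. The maps $b\mapsto vbv^*$ and $b\mapsto\bigoplus_ib(\,\cdot\,g_i)$ on $B_H$ are injective equivariant $*$-homomorphisms. Hence $\|\cdot\|_\mu$ satisfies (B1) and (B2) on smooth operators.

Suppose now that $T=T^*$ is smooth, that $V\colon L^2(G,H)\to L^2(G,H')$ is a band operator with $V^*VT=T$, and that $T'=VTV^*$ is smooth. We claim that
\begin{equation}\label{eq claim}
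\|T'\|_\mu=\|T\|_\mu.
\end{equation}
Indeed, $S=T'VT=VT^2$ is a smooth element of $\Band(H\oplus H')$, and $S^*S=T^4$ while $SS^*=(T')^4$.

Define $\|T\|_\beta=\|WTW^*\|_\mu$ for $T\in\Band(H)$. This is a $C^*$-norm dominating the operator norm, and by \eqref{eq claim} it agrees with $\|\cdot\|_\mu$ on smooth operators. Let $V$ be a band isometry, and let $W'$ be the analogue of $W$ for its target. Applying \eqref{eq claim} to $WTW^*$ and $W'VW^*$ gives $\|VTV^*\|_\beta=\|T\|_\beta$. This includes (B1). Taking $V=\bigoplus R_{g_i}WR_{g_i}^*$, it also gives
$$
\Big\|\bigoplus R_{g_i}TR_{g_i}^*\Big\|_\beta=\Big\|\bigoplus R_{g_i}WTW^*R_{g_i}^*\Big\|_\mu=\|WTW^*\|_\mu,
$$
which is (B2). Finally, if $\pi$ is faithful then $\tilde\pi$ is injective. So \eqref{eq Lambda} gives $\|\Lambda_\pi(f)\|_\beta=\|\tilde\pi\circ f\|_\mu=\|f\|_\mu$.
\end{proof}

The main theorem of \cite{BEW} corresponds to the largest norm.

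\begin{corollary}\label{cor inj}
The norm $\|\cdot\|_{\max}$ is an invariant band norm, and it corresponds to $\rtimes_\inj$. Thus for self-adjoint $f\in C_c(G,A)$ and any faithful representation $\pi$,
$$
\|f\|_\inj=\inf_K\ \sup\{|\tr(\rho\Lambda_\pi(f))|:\rho\text{ a $K$-positive density},\ \tr\rho=1\}.
$$
\end{corollary}

\begin{proof}
The maps in (B1) and (B2) are $*$-homomorphisms, so they are contractive for $\|\cdot\|_{\max}$. They are isometric by Proposition \ref{prop local}, since conjugating a density by $R_g$ or by an isometry $H\to H'$ preserves its trace and $K$-positivity. So $\|\cdot\|_{\max}$ is the largest invariant band norm.
\end{proof}

\section{Non-exact groups and graphs of large girth}\label{sec girth}

This section provides the geometric input for counting the injective functors. For metric spaces of bounded geometry, versions of its results appear in \cite{FLZ,DT}, and Kun \cite{Kun} had earlier found graphs of large girth inside expanders by random selection. We include proofs because our groups need not be discrete or metrisable.

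As in \cite[Definition 4.1]{BEW}, we call $G$ \emph{exact} if it acts amenably on a compact space $\Omega$. This means that for all compact $Q\subseteq G$ and $\eps>0$ there is a weak$^*$ continuous map $z\mapsto m_z$ from $\Omega$ to the probability measures on $G$ with $\|qm_z-m_{qz}\|\leq\eps$ for $q\in Q$ and $z\in\Omega$ \cite{AD}. It is equivalent to exactness of the functor $\rtimes_r$ \cite{AD,BCL,OS}.

For compact symmetric $K\ni e$, let $\Gamma_K$ be the graph on $X$ in which distinct points $x,y$ are adjacent if $xy^{-1}\in K$. It has bounded degree. The first lemma is essentially Elek's theorem \cite{Elek} that uniform local amenability implies property A.

\begin{lemma}\label{lem elek}
If $G$ is not exact, there are $K$ and $\delta\in(0,1)$ with the following property. For each $k$ there is a non-empty finite set $V\subseteq X$ such that every $F\subseteq V$ with $|F|\leq k$ is joined to $V\setminus F$ by at least $\delta|F|$ edges of $\Gamma_K$.
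\end{lemma}

\begin{proof}
Suppose that no such $K$ and $\delta$ exist. Fix a compact set $Q$ and $\eps\in(0,1)$, and choose $K\supseteq U^3QU^3$. Let $b\geq1$ bound the degrees of $\Gamma_K$. Put $\eta=\eps/b$, choose an integer $M\geq1/\eps$, and put $\delta=\eps\eta^M$. Our assumption lets us remove small sets with small boundary one after another. So there is $k$ such that each finite $V\subseteq X$ splits into sets of at most $k$ points, with at most $\delta|V|$ edges between different sets.

We first prove a weighted version. Give the edges inside a finite set $V$ positive weights of total mass one. Let $p(x)$ be the total weight at $x$, and ignore isolated vertices, so that $p>0$ and $\sum p(x)=2$. We delete edges in three steps.
\begin{itemize}
\item Delete the edges $xy$ with $p(y)<\eta p(x)$. Their weight is at most $2b\eta=2\eps$.
\item The level $\lfloor\log_{1/\eta}p\rfloor$ changes by at most one along each remaining edge. Group the levels into intervals of $M$ consecutive integers. For one of the $M$ ways of doing so, the remaining edges between different groups have weight at most $\eps$. Delete them.
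\item In each group $V'$ we have $\max p\leq\eta^{-M}\min p$. Splitting $V'$ into sets of at most $k$ points therefore costs at most $\delta\eta^{-M}\sum_{V'}p$. The total over all groups is at most $2\eps$.
\end{itemize}
We have deleted weight at most $5\eps$, and all components now have at most $k$ points.

By the minimax theorem, $V$ has a random partition into connected sets of at most $k$ points that cuts each edge with probability at most $5\eps$. Let $\xi_x^V$ be the expectation of the uniform probability measure on the part containing $x$. Taking a cluster point as $V$ increases to $X$, we get probability measures $\xi_x$ on the finite sets $X\cap K^kx$ such that $\|\xi_x-\xi_y\|\leq10\eps$ for adjacent $x,y$.

Write $[s]=x$ for $s\in Z_x$, and choose a probability density $\phi\in C_c(G)$ supported in $U$. Define
$$
\zeta_s=\int_G\phi(g)\,\xi_{[g^{-1}s]}\,dg,\qquad m_s=\sum_{x\in X}\zeta_s(x)\,\delta_{sx^{-1}}.
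$$
For $q\in Q$ and $g\in U$ we have $[g^{-1}qs][g^{-1}s]^{-1}\in K$. Hence $\|qm_s-m_{qs}\|=\|\zeta_s-\zeta_{qs}\|\leq10\eps$. All $m_s$ are supported in $U^3K^k$, and $\|\zeta_{hs}-\zeta_s\|\leq\|\phi(h\,\cdot)-\phi\|_1$. So $s\mapsto m_s(F)$ lies in $C_{ub}(G)$ for each $F\in C_c(G)$, and $m$ extends weak$^*$ continuously to the spectrum of $C_{ub}(G)$. The estimate persists there by lower semicontinuity of the norm. Thus $G$ is exact.
\end{proof}

A \emph{signing} of a finite graph is a symmetric matrix with entries $\pm1$ on the edges and $0$ elsewhere. Marcus, Spielman and Srivastava \cite{MSS} proved that a graph with degrees at most $D\geq2$ has a signing whose largest eigenvalue is at most $2\sqrt{D-1}$. For a bipartite graph the spectrum is symmetric, so this bounds the norm. From now on $D=2^{18}$.

\begin{proposition}\label{prop graphs}
If $G$ is not exact, there is a compact set $K_0$ such that for every $\ell$ there are a finite graph $Y$ with vertices in $X$ and a signing $a$ of $Y$ satisfying:
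\begin{enumerate}
\item $xy^{-1}\in K_0$ for all adjacent $x,y$;
\item all degrees are at most $D$, and the average degree is at least $16\sqrt D$;
\item the girth of $Y$ exceeds $\ell$;
\item $\|a\|\leq2\sqrt D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $K,\delta$ from Lemma \ref{lem elek}, and let $b\geq1$ bound the degrees of $\Gamma_K$. Put $\gamma=1-\delta^2/(4b^2)$ and $d=D/8$. Choose $j$ with $d\gamma^j\leq1/2$, and let $K_0=K^j$. Given $\ell\geq3$, take $V$ from Lemma \ref{lem elek} for $k=(b+1)^{j\ell}$. Let $\mathcal L$ be the Laplacian of the graph induced on $V$. Then $P=1-\mathcal L/(2b)$ is symmetric, stochastic and positive semidefinite.

Let $\xi$ be a real function supported on at most $k$ points. Applying the boundary estimate to the level sets of $\xi^2$ gives Cheeger's inequality
$$
\delta\|\xi\|^2\leq\sum_{\text{edges }xy}|\xi(x)^2-\xi(y)^2|\leq\langle\mathcal L\xi,\xi\rangle^{1/2}(2b)^{1/2}\|\xi\|.
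$$
So the compression of $P$ to any set of at most $k$ points has norm at most $\gamma$. Balls of radius $j\ell$ are such sets, and hence $P^i(x,y)\leq\gamma^i$ for $i\leq j\ell$.

Join each pair of distinct points $x,y\in V$ independently with probability $dP^j(x,y)\leq1/2$. The expected number of edges is at least $\frac12(d-\frac12)|V|$. Given that an edge is present, each endpoint has degree greater than $D$ with probability at most $d/D=1/8$, by Markov's inequality. The expected number of cycles of length at most $\ell$ is at most
$$
\sum_{i=3}^\ell d^i\tr(P^{ji})\leq|V|\sum_{i\geq3}2^{-i}=|V|/4.
$$
Delete all edges at vertices of degree greater than $D$, and one edge from each of these cycles. On average at least $(\frac38(d-\frac12)-\frac14)|V|\geq d|V|/4$ edges remain. Fix an outcome with at least this many edges, and let $Y$ be a bipartite subgraph on $V$ containing at least half of them. Its average degree is at least $d/4=16\sqrt D$, and \cite{MSS} provides the signing.
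\end{proof}

The graph $Y$ carries a matrix that is positive on small sets but sees the average degree in place of $\|a\|$. Signed kernels are used for this purpose in \cite{FLZ,DT}. The truncation below follows an idea of Charikar, Makarychev and Makarychev \cite{CMM}.

\begin{lemma}\label{lem kernel}
Let $m\geq2$, and let $Y$ be a finite graph with girth greater than $m^3$, average degree $\bar d$ and a signing $a$. There is a real symmetric matrix $r$ on $Y$ with $\tr r=1$ and $\tr(ra)=\bar d/4$ whose restriction to any set of at most $m$ vertices is positive semidefinite.
\end{lemma}

\begin{proof}
If $x,y$ are at distance at most $m$, let $k(x,y)$ be the product of the numbers $a_{st}/2$ over the edges $st$ of the unique geodesic from $x$ to $y$. Otherwise put $k(x,y)=0$. Then $r=(k+1)/(2|Y|)$, where $1$ is the identity matrix, has the required traces.

Let $|F|\leq m$. The geodesics of length at most $m$ between points of $F$ have fewer than $m^3$ edges in total, so they form a forest $\Phi$ containing $F$. Define $k_\Phi$ by the same product over all paths in $\Phi$, and as $0$ between different components. On $\Phi$ we can write $a_{xy}=\epsilon_x\epsilon_y$ with signs $\epsilon_x$. Then $k_\Phi(x,y)$ is $\epsilon_x\epsilon_y$ times the probability that $x$ and $y$ remain connected when each edge is kept independently with probability $1/2$. Hence $k_\Phi\geq0$. On $F$ the entries of $k-k_\Phi$ have modulus at most $2^{-m}$, so this matrix has norm at most $1$. Thus $k+1\geq0$ on $F$.
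\end{proof}

\section{Connections with exactness}\label{sec count}

An exact group has only one injective functor \cite[Corollary 4.5]{BEW}. In this section we show that all other groups have very many. The plan of turning a sequence of finite dimensional examples into many $C^*$-norms is in the spirit of Ozawa and Pisier \cite{OP}.

\begin{theorem}\label{thm count}
Let $G$ be a non-exact locally compact group.
\begin{enumerate}
\item There are injective crossed product functors $\rtimes_S$, indexed by the subsets $S\subseteq\R$, such that $\rtimes_S\leq\rtimes_{S'}$ if $S\subseteq S'$. If $S\not\subseteq S'$, this inequality fails already on $C_c(G,C_{ub}(G))$.
\item If $G$ is $\sigma$-compact, then the ordered set of all injective functors embeds in the power set of $\R$. In particular it has exactly $2^{\mathfrak c}$ elements.
\end{enumerate}
\end{theorem}

We need some preparation. For compact $F\subseteq G$ put $\size(F)=\nu(UF)$. This is invariant under right translation. Covering $UK$ by finitely many left translates of $U$ shows that $\size(KF)\leq C\size(F)$, with $C$ depending only on $K$. If $Y$ is separated, then
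\begin{equation}\label{eq size}
|\{y\in Y:Uy\cap F\neq\emptyset\}|\leq\frac{\nu(U^2F)}{\nu(U)}\leq C_0\size(F)
\end{equation}
for a constant $C_0$. If $Y$ is finite, then $\size(UY)\leq\nu(U^2)|Y|$.

Put $N_0=1$. Inductively for $n\geq1$, let $m_n=(n+1)N_{n-1}$, choose $(Y_n,a_n)$ as in Proposition \ref{prop graphs} with girth greater than $m_n^3$, and put $N_n=|Y_n|$. The sequence $(N_n)$ is increasing. As $G$ is not compact, we may translate the $Y_n$ on the right so that they are disjoint and $Y=\bigcup Y_n$ is separated. For $E\subseteq\N$ we then have a smooth self-adjoint operator
$$
T_E=\sum_{n\in E}\ \sum_{x,y\in Y_n}(a_n)_{xy}\,\theta_{xy}\in\Band(\C),\qquad\|T_E\|\leq2\sqrt D.
$$

\begin{definition}
A sequence $(\rho_n)$ of densities on $H$ is \emph{admissible} if its traces are bounded and there are $C>0$ and $c_n\to\infty$ such that
\begin{enumerate}
\item $\rho_n$ is supported in a compact set of size at most $CN_n$;
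\item $\rho_n$ is positive on every compact set of size at most $c_nN_{n-1}$.
\end{enumerate}
\end{definition}

Let $\omega$ be a free ultrafilter on $\N$. By Lemma \ref{lem limit}, each admissible sequence defines a positive functional $\varphi=\lim_\omega\tr(\rho_n\,\cdot\,)$ on $\Band(H)$. Let $\mathcal P_\omega(H)$ be the set of these functionals. Let $\|T\|_\omega$ be the supremum of $\|T\|$ and of the norms of $T$ in their GNS representations.

\begin{lemma}
The norms $\|\cdot\|_\omega$ form an invariant band norm. For self-adjoint $T$,
\begin{equation}\label{eq omega}
\|T\|_\omega=\max\big(\|T\|,\ \sup\{|\varphi(T)|:\varphi\in\mathcal P_\omega(H),\ \varphi(1)\leq1\}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S\colon L^2(G,H)\to L^2(G,H')$ have propagation in $K$. If $\rho$ is supported in $F$, then $S\rho S^*$ is supported in $KF$. If $\rho$ is positive on $KF$, then $S\rho S^*$ is positive on $F$. Together with Lemma \ref{lem limit}, this shows that $(S\rho_nS^*)$ is admissible whenever $(\rho_n)$ is. So $\varphi(S^*\,\cdot\,S)\in\mathcal P_\omega(H')$ for all $\varphi\in\mathcal P_\omega(H)$. This gives \eqref{eq omega}, and then (B1) follows by taking $S=v$ and $S=v^*$.

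Let $T=T^*$ and $\hat T=\bigoplus_iR_{g_i}TR_{g_i}^*$. Admissibility is preserved by right translations, so $\|\hat T\|_\omega\geq\|T\|_\omega$. Conversely, let $(\rho_n)$ be admissible on $\bigoplus_iH$. Let $\rho_{n,i}$ be the $i$th diagonal block of $\rho_n$, conjugated by $R_{g_i}^*$. It satisfies the same support and positivity conditions as $\rho_n$, and
$$
\tr(\rho_n\hat T)=\sum_i\tr(\rho_{n,i}T),\qquad\tr\rho_n=\sum_i\tr\rho_{n,i}.
$$
For large $n$, Lemma \ref{lem limit} gives $|\tr(\rho_{n,i}T)|\leq C\tr\rho_{n,i}$ for all $i$. We can therefore choose $\rho'_n$, either zero or of the form $\rho_{n,i}/\tr\rho_{n,i}$, such that
$$
|\tr(\rho_n\hat T)|\leq\big(|\tr(\rho_n'T)|+\tfrac1n\big)\tr\rho_n
$$
for large $n$. The sequence $(\rho'_n)$ is admissible, so \eqref{eq omega} gives $\|\hat T\|_\omega\leq\|T\|_\omega$.
\end{proof}

The next lemma says that $\|\cdot\|_\omega$ detects only the scales selected by $\omega$.

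\begin{lemma}\label{lem separate}
If $E\in\omega$ then $\|T_E\|_\omega\geq4\sqrt D$. If $E\notin\omega$ then $\|T_E\|_\omega\leq2\sqrt D$.
\end{lemma}

\begin{proof}
Let $r_n$ be the matrix of Lemma \ref{lem kernel} for $Y_n$ and $m_n$, and put $\rho_n=\sum(r_n)_{xy}\theta_{xy}$. This density has trace one and is supported in $UY_n$. By \eqref{eq size} it is positive on all compact sets of size at most $m_n/C_0$. So $(\rho_n)$ is admissible. For $n\in E$ we have $\tr(\rho_nT_E)=\tr(r_na_n)\geq4\sqrt D$, which proves the first claim.

Now let $E\notin\omega$, and let $(\rho_n)$ be any admissible sequence on $\C$. By \eqref{eq omega} it suffices to prove $|\tr(\rho_nT_E)|\leq2\sqrt D\tr\rho_n$ for all large $n\notin E$. Put $r_{xy}=\langle\rho_n\psi_y,\psi_x\rangle$ for $x,y\in Y$. Only finitely many of these numbers are non-zero. For large $n$, the density $\rho_n$ is positive on all sets $Ux\cup Uy$. Hence $r_{xx}\geq0$ and $|r_{xy}|^2\leq r_{xx}r_{yy}$. Also, the orthogonal projection onto $\{\psi_y:y\in Y\}^\perp$ is a band operator, so $\sum_{x\in Y}r_{xx}\leq\tr\rho_n$ for large $n$. It is thus enough to show, for large $n$ and all $j\neq n$, that
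\begin{equation}\label{eq block}
\Big|\sum_{x,y\in Y_j}(a_j)_{xy}r_{yx}\Big|\leq2\sqrt D\sum_{x\in Y_j}r_{xx}.
\end{equation}

If $j<n$, then $\size(UY_j)\leq\nu(U^2)N_{n-1}$. So $r$ is positive semidefinite on $Y_j$ once $c_n\geq\nu(U^2)$, and \eqref{eq block} follows from $\|a_j\|\leq2\sqrt D$.

If $j>n$, then by \eqref{eq size} at most $C_0CN_n$ vertices $x\in Y_j$ have $r_{xx}\neq0$. Once $n\geq C_0C$ this is less than the girth of $Y_j$, so these vertices span a forest. Choose a root in each of its components. If $x$ is a child of $y$, then
$$
2|r_{xy}|\leq\sqrt D\,r_{xx}+r_{yy}/\sqrt D.
$$
Each vertex has at most one parent and at most $D$ children, so summing over the edges gives \eqref{eq block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm count}]
(1) Choose infinite sets $E_t\subseteq\N$, $t\in\R$, with pairwise finite intersections, and free ultrafilters $\omega_t\ni E_t$. For $S\subseteq\R$, the supremum of the operator norm and the norms $\|\cdot\|_{\omega_t}$, $t\in S$, is an invariant band norm. Let $\rtimes_S$ be the corresponding functor. It increases with $S$. Write $T_{E_t}=\Lambda(f_t)$ with $f_t\in C_c(G,C_{ub}(G))$. By Theorem \ref{thm class} and Lemma \ref{lem separate}, $\|f_t\|_S\geq4\sqrt D$ for $t\in S$, while $\|f_t\|_S\leq2\sqrt D$ for $t\notin S$.

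(2) Here $X$ is countable. Let $\mathcal M$ be the set of smooth operators $\sum_{x,y\in X}\theta_{xy}\otimes b_{xy}$ with $b_{xy}\in\B(\ell^2)$. It has cardinality $\mathfrak c$. Given a band operator $T$, the entries $p_xTp_y$ in \eqref{eq W} generate a separable $C^*$-algebra $A$, and $WTW^*$ comes from an element of $C_c(G,C_{ub}(G,A))$. Embedding $A$ in $\B(\ell^2)$ produces $T'\in\mathcal M$ such that $\|WTW^*\|_\mu=\|T'\|_\mu$ for every injective functor $\rtimes_\mu$. By Theorem \ref{thm class}, the map
$$
\rtimes_\mu\mapsto\{(T',q)\in\mathcal M\times\mathbb Q:\|T'\|_\mu>q\}
$$
is therefore an order embedding.
\end{proof}

\section{The injective group algebra and KLQ-functors}\label{sec KLQ}

In this section $G$ is again arbitrary, and $\prec$ denotes weak containment. We show that high tensor powers of representations of $C^*_\inj(G)$ are almost weakly contained in the left regular representation $\lambda$.

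Let $B=C_{ub}(G)$, and let $(\sigma,u_0)$ be a non-degenerate covariant representation on $H$ that is faithful on $B\rtimes_{\max}G$. By \cite[Proposition 2.2 and Lemma 3.2]{BEW}, $\|f\|_\inj=\|u_0(f)\|$ for $f\in C_c(G)$. The group acts on the abelian von Neumann algebra $M=\sigma(B)''$, and the action on $M_*$ is norm continuous. Write $M=L^\infty(Z)$, so that positive elements of $M_*$ have square roots in $L^2(Z)$. The \emph{Koopman representation} $\kappa$ on $L^2(Z)$ is determined by $\kappa_g\sqrt\tau=\sqrt{g\tau}$. It is continuous, since $\|\sqrt\tau-\sqrt{\tau'}\|^2\leq\|\tau-\tau'\|$.

The following lemma is proved by Day's convexity trick. For related work on Koopman representations and Stone--\v Cech boundaries of discrete groups, see \cite{Bas}.

\begin{lemma}\label{lem koopman}
We have $\kappa\prec\lambda$.
\end{lemma}

\begin{proof}
For $\phi\in L^1(G)$, $\tau\in M_*$ and $F\in L^\infty(G)$, put $\phi\tau=\int\phi(g)\,g\tau\,dg$ and $F_\phi(s)=\int\phi(g)F(gs)\,dg$. Then $F_\phi\in B$. Let $(\phi_i)$ be probability densities whose supports shrink to $e$. We extend $\tau$ from $B$ to $L^\infty(G)$ by
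$$
\tilde\tau(F)=\lim_i\tau(F_{\phi_i}).
$$
The limit exists for the dense set of functionals $\phi\tau$, where it equals $\tau(F_\phi)$, and hence for all of $M_*$. The same formula shows that the contraction $\tau\mapsto\tilde\tau$ from $M_*$ to $L^1(G)^{**}$ commutes with the actions of $G$ and $L^1(G)$. It commutes with multiplication by $b\in B$ because $\|(bF)_{\phi_i}-bF_{\phi_i}\|\to0$, and it sends states to states.

Fix a state $\tau\in M_*$, a compact set $Q$ and $\eps\in(0,1)$. Choose a probability density $\phi$ with $\|\phi\tau-\tau\|<\eps$. Choose a finite set $S\ni e$ such that for each $g\in Q$ there is $s\in S$ with $\|g\phi-s\phi\|_1<\eps$. For $\vartheta$ in $M_*$ or $L^1(G)$ write $\bar\vartheta=\sum_{s\in S}s\vartheta$. By the Radon--Nikodym and Kaplansky theorems, there are $h_s\in B$ with $0\leq h_s\leq1$ such that $\vartheta=\tau$ satisfies
\begin{equation}\label{eq day}
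\|\phi\vartheta-\vartheta\|<\eps,\qquad\|s\vartheta-h_s\bar\vartheta\|<\eps\quad(s\in S).
\end{equation}
Then $\tilde\tau$ satisfies these inequalities too. It lies in the weak$^*$ closure of the convex set of probability densities $p\in L^1(G)$ with
$$
\big|\bar p(\sqrt{h_sh_e})-\bar\tau(\sqrt{h_sh_e})\big|<\eps\quad(s\in S).
$$
The expressions inside the norms in \eqref{eq day} are linear in $\vartheta$. By the Hahn--Banach theorem, some $p$ in this convex set therefore satisfies \eqref{eq day}.

Let $g\in Q$, with $s\in S$ as above. For both $\vartheta=\tau$ and $\vartheta=p$ we have $\|g\vartheta-h_s\bar\vartheta\|<4\eps$ and $\|\vartheta-h_e\bar\vartheta\|<\eps$. Taking square roots gives
$$
\big|\langle\sqrt{g\vartheta},\sqrt\vartheta\rangle-\bar\vartheta(\sqrt{h_sh_e})\big|\leq5\sqrt\eps.
$$
So on $Q$ the function $\langle\kappa_g\sqrt\tau,\sqrt\tau\rangle$ is within $11\sqrt\eps$ of $\langle\lambda_g\sqrt p,\sqrt p\rangle$. The vectors $\sqrt\tau$ span $L^2(Z)$, and the lemma follows.
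\end{proof}

\begin{theorem}\label{thm powers}
Let $u$ be a unitary representation of $G$ that extends to $C^*_\inj(G)$. Then for all self-adjoint $f\in C_c(G)$ and all $k\geq1$,
$$
\|u^{\otimes k}(f)\|\leq\|f\|_r+\tfrac1k\|f\|_1.
$$
\end{theorem}

\begin{proof}
We use an energy increment argument. Since $u\prec u_0$, we may assume $u=u_0$. Fix a unit vector $\xi\in H^{\otimes k}$, and put $\Phi(g)=\langle u_g^{\otimes k}\xi,\xi\rangle$. For $0\leq j\leq k$, let $M_j=L^\infty(Z^j)$ act on the first $j$ tensor factors, with $M_0=\C$. Let $\eta_j\in L^2(Z^j)$ be the square root of the state that $\xi$ defines on $M_j$, and put
$$
t_j(g)=\langle\kappa_g^{\otimes j}\eta_j,\eta_j\rangle\in[0,1].
$$
The state defined by $u_g^{\otimes k}\xi$ has square root $\kappa_g^{\otimes j}\eta_j$. So the pointwise Cauchy--Schwarz inequality over $Z^j$ gives
\begin{equation}\label{eq CS}
|\langle c\,u_g^{\otimes k}\xi,\xi\rangle|\leq\langle c\,\kappa_g^{\otimes j}\eta_j,\eta_j\rangle\qquad(0\leq c\in M_j).
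\end{equation}

Fix $j<k$. For almost all $z\in Z^j$ the vector $\eta_{j+1}(z,\cdot)\in L^2(Z)$ has norm $\eta_j(z)$. Hence $\eta_{j+1}(z,\cdot)=\eta_j(z)v(z)$ for a measurable field $v$ of non-negative unit vectors. This field defines an isometry $V\colon\mathcal H\to\mathcal H\otimes L^2(Z)$ for every normal representation $\mathcal H$ of $M_j$, and $V\eta_j=\eta_{j+1}$. If a representation $w$ on $\mathcal H$ implements the action of $G$ on $M_j$, then
$$
V^*(w_g\otimes\kappa_g)V=b_gw_g.
$$
Here $b_g\in M_j$ is the pointwise inner product of $v$ with its translate by $g$, which is again a field of non-negative unit vectors. Thus $0\leq b_g\leq1$, and $b_g$ does not depend on $w$.

Taking $w=\kappa^{\otimes j}$ gives $t_{j+1}(g)=\langle b_g\kappa_g^{\otimes j}\eta_j,\eta_j\rangle$. Taking $w=u^{\otimes k}$ shows that
$$
\Phi_j(g):=\langle b_gu_g^{\otimes k}\xi,\xi\rangle=\langle(u_g^{\otimes k}\otimes\kappa_g)V\xi,V\xi\rangle.
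$$
By Lemma \ref{lem koopman} and Fell absorption, $u^{\otimes k}\otimes\kappa\prec\lambda$. Hence $|\int f\Phi_j|\leq\|f\|_r$. On the other hand, \eqref{eq CS} with $c=1-b_g$ gives
$$
|\Phi(g)-\Phi_j(g)|\leq t_j(g)-t_{j+1}(g).
$$
Summing over $j$, we find that $\Phi$ is uniformly within $1/k$ of $\frac1k\sum_{j<k}\Phi_j$. Therefore $|\int f\Phi|\leq\|f\|_r+\|f\|_1/k$. As $f$ is self-adjoint and $\xi$ was arbitrary, this proves the theorem.
\end{proof}

We recall the functors of Kaliszewski, Landstad and Quigg \cite{KLQ}; see also \cite{BEW1}. Such a \emph{KLQ-functor} is obtained by composing the dual coaction on $A\rtimes_{\max}G$ with a quotient map of $C^*_{\max}(G)$. Let $w$ be a faithful non-degenerate representation of that quotient, and let $(\pi,v)$ be a covariant pair that is faithful on $A\rtimes_{\max}G$. Then the norm of $f\in C_c(G,A)$ is
$$
\|((\pi\otimes1)\rtimes(v\otimes w))(f)\|.
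$$
By Fell absorption, this is the reduced norm whenever $w\prec\lambda$.

\begin{theorem}\label{thm KLQ}
For every locally compact group, the only injective KLQ-functor is the reduced crossed product.
\end{theorem}

\begin{proof}
Suppose that the functor defined by $w$ is injective. The norm of $f\in C_c(G)$ in the crossed product of $\C$ is at least $\|w(f)\|$. Its norm in the crossed product of $B$ is $\|(u_0\otimes w)(f)\|$. These two norms agree, so $w\prec u_0\otimes w$. Also $u_0\otimes w\prec u_0$, because $(\sigma\otimes1,u_0\otimes w)$ is a covariant representation of $B$. By induction, $w\prec u_0^{\otimes k}$ for all $k$. Theorem \ref{thm powers} now gives $\|w(f)\|\leq\|f\|_r$ for all self-adjoint $f$, and so $w\prec\lambda$.
\end{proof}

We can now collect the resulting characterisations of exactness. For discrete groups, the equivalence of the first three conditions is contained in \cite{FLZ}.

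\begin{corollary}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is exact;
\item $\rtimes_\inj=\rtimes_r$;
\item $C_{ub}(G)\rtimes_{\max}G=C_{ub}(G)\rtimes_rG$;
\item $G$ has fewer than $2^{\mathfrak c}$ injective crossed product functors;
\item $\rtimes_\inj$ is a KLQ-functor.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Corollary 4.5]{BEW}, (1) implies (2) and (4). Since $C_{ub}(G)$ is $G$-injective, (2) implies (3) by \cite[Corollary 3.3]{BEW}. Each of (3) and (4) implies (1) by Theorem \ref{thm count}. Finally, (2) and (5) are equivalent by Theorem \ref{thm KLQ}.
\end{proof}

\section{Questions}\label{sec questions}

\begin{enumerate}
\item Is there a fixed $k\geq2$ such that $u^{\otimes k}\prec\lambda$ for every $G$ and every representation $u$ of $C^*_\inj(G)$? Theorem \ref{thm powers} gives this only in the limit, and we have not been able to decide the case $k=2$.
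\item How many injective functors does a non-exact group have if it is not $\sigma$-compact? The lower bound in Theorem \ref{thm count} holds in general, but our upper bound uses that $X$ is countable.
\item For which groups do all injective functors give the same $K$-theory? They are all correspondence functors \cite[Remark 3.6]{BEW}, so the methods of \cite{BEW1} apply to each of them.
\end{enumerate}

\end{document}
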